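\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title[Complexitons with unpaired spectral parameters]{Nonsingular complexitons with unpaired spectral parameters for the coupled KdV system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known nonsingular complexitons of the coupled KdV system on the zero background are built from complex conjugate pairs of spectral parameters. We prove that this pairing is not necessary. The unpaired parameters of a nonsingular solution obey a sum rule on their frequencies. Conversely, consider any finite set of unpaired parameters with a common velocity $V\le 0$, half of them in each half-plane. If it obeys the sum rule, it is the unpaired part of a bounded, exponentially localized solution. For $V>0$ the same holds in an explicit sector. We also construct nonsingular solutions with $4m+2$ non-real parameters and only one conjugate pair. All these solutions develop poles under the fifth-order KdV flow.
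\end{abstract}
\maketitle

\section{Introduction}

Solutions produced by Darboux transformations are commonly named after their spectral parameters. Negative parameters give negatons, positive ones give positons \cite{Matveev}, and non-real ones give complexitons \cite{Ma}. The complexitons of the real KdV equation have poles. Hu, Tong and Lou \cite{HTL} found that the poles can be avoided in the coupled system
\begin{equation}\label{ckdv}
u_t+6vv_x-6uu_x+u_{xxx}=0,\qquad v_t-6(uv)_x+v_{xxx}=0,
\end{equation}
which is the complex KdV equation
\begin{equation}\label{kdv}
U_t-6UU_x+U_{xxx}=0,\qquad U=u+iv.
\end{equation}
Their nonsingular complexiton is a two-step Darboux transform of zero with complex conjugate spectral parameters.

Solutions of \eqref{kdv} often blow up \cite{Birnir,BW}, and a one-step transform of zero with a non-real parameter always does \cite{Li,SYZ}. The closest earlier work on nonsingular solutions is that of Sun, Yuan and Zhang \cite{SYZ}. They obtained solitons and breathers of every order by applying the complex Miura map to real solutions of the modified KdV equation. Further nonsingular solutions come from $\mathcal{PT}$-symmetric phase shifts \cite{CenF,CorF} and from a nonzero seed \cite{YRL}.

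To our knowledge, every nonsingular solution obtained so far from the zero seed has a spectrum that is invariant under complex conjugation. Since $U$ is complex, no reality condition imposes this symmetry. This leads to the question studied here:

\emph{Must the non-real spectral parameters of a nonsingular solution occur in conjugate pairs? If not, which parameters can be left unpaired?}

To describe the answer, write a parameter $\lambda\notin[0,\infty)$ as $\lambda=-p^2/4$ with $\Re p>0$. Define its real \emph{velocity} $V$ and \emph{frequency} $\omega$ by
\begin{equation}\label{Vw}
p^3=Vp+i\omega .
\end{equation}
We show that the frequencies of the unpaired parameters of each velocity must add up to zero. Our main result, Theorem \ref{main}, is a converse. For parameters of one velocity, lying in the sector $|\Im p|>\frac14\Re p$ and divided equally between the two half-planes, this sum rule is the only obstruction. The sector condition is automatic when $V\le0$. The smallest solution we construct uses six Darboux steps, with spectral parameters close to those of the example in \cite{HTL}.

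The construction is guided by a known idea: a train of nearly equal solitons behaves like a complex Toda chain \cite{GKUE}. The sums \eqref{sigma} below are the classical solutions of the finite Toda chain \cite{Moser}. We need estimates that hold for all time, and we prove them directly from the exact formulas.

\section{Lax pair and Darboux transformations}

For the zero seed, the Lax pair of \eqref{kdv} is
\[
-\Phi_{xx}=\lambda\Phi,\qquad \Phi_t=-4\Phi_{xxx}.
\]
Take distinct wave numbers $p_1,\dots,p_N$ with $\Re p_j>0$, and put
\[
\Phi_j=e^{-\eta_j/2}+b_je^{\eta_j/2},\qquad \eta_j=p_jx-p_j^3t,\qquad b_j\ne0 .
\]
The $N$-step Darboux transformation gives the solution $U=-2[\ln W(\Phi_1,\dots,\Phi_N)]_{xx}$, where $W$ is the Wronskian \cite{MS}. Expanding $W$ into Vandermonde determinants and removing an exponential factor gives Hirota's form \cite{Hirota}:
\begin{equation}\label{tau}
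U=-2(\ln\tau)_{xx},\qquad \tau=\sum_{I\subset\{1,\dots,N\}}\tau_I,\qquad
\tau_I=\prod_{j\in I}z_j\prod_{\substack{j,l\in I\\ j<l}}A_{jl}.
\end{equation}
Here
\[
z_j=c_je^{\eta_j},\qquad A_{jl}=\Big(\frac{p_j-p_l}{p_j+p_l}\Big)^2,\qquad
c_j=b_j\prod_{l\ne j}\frac{p_l+p_j}{p_l-p_j},
\]
so the $c_j$ are arbitrary nonzero complex numbers. Every zero of $\tau(\cdot,t)$ is a double pole of $U$. Hence $U$ is nonsingular exactly when $\tau\neq0$ on $\R^2$.

We call $p_j$ \emph{unpaired} if $\bar p_j\notin\{p_1,\dots,p_N\}$. We call the solution a \emph{bound state} if all $p_j$ have the same velocity $V$. In that case
\[
z_j=c_je^{p_jX-i\omega_jt},\qquad X=x-Vt,
\]
and each $|\tau_I|$ depends only on $X$.

For $p=\kappa+i\nu$, equation \eqref{Vw} reads
\begin{equation}\label{curve}
V=\kappa^2-3\nu^2,\qquad \omega=2\nu|p|^2=2\nu(V+4\nu^2).
\end{equation}
For fixed $V$, the frequency has the sign of $\nu$ and increases strictly with $\nu$. It therefore determines the wave number, which we write as $p=P(\omega)$. We have $P(-\omega)=\overline{P(\omega)}$ and $P'=i/(3P^2-V)\neq0$. Put
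\[
\rho(\omega)=|\nu|/\kappa .
\]
The condition $\rho>\frac14$ is equivalent to $13\nu^2>V$. The positive frequencies satisfying it thus form an open half-line $J$. If $V\le0$, then $J$ contains every positive frequency that occurs. If $V<0$, then $\rho$ is unbounded on $J$.

Finally, put $\|\tau\|=\sum_I|\tau_I|$. We call the solution \emph{uniformly nonsingular} if
\begin{equation}\label{unif}
|\tau|\ge c\,\|\tau\|\quad\text{on }\R^2\text{ for some }c>0 .
\end{equation}
Every derivative of $\tau$ is $O(\|\tau\|)$, so \eqref{unif} implies that $U$ and all its derivatives are bounded. For a bound state, $U$ then decays exponentially in $|X|$, uniformly in $t$. Condition \eqref{unif} survives small changes of all the $c_j$.

\section{Complexiton solutions}

\subsection{A sum rule}

\begin{thm}\label{sumrule}
Let $V_j$ and $\omega_j$ be the velocity and frequency of $p_j$. If $\tau(x,t)\ne0$ for all real $x$ and all large $t$, then $\sum_{V_j=V}\omega_j=0$ for every $V$.
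\end{thm}

\begin{proof}
Let $C=\{j:V_j=V\}$ be nonempty. Put $I_0=\{j:V_j<V\}$ and $X=x-Vt$. For bounded $X$ and $t\to+\infty$, we have $|z_j|\to\infty$ if $V_j<V$ and $z_j\to0$ if $V_j>V$. Hence
\[
G:=\tau/\tau_{I_0}=\hat\tau+o(1)
\]
uniformly for bounded $X$. Here $\hat\tau$ is the sum \eqref{tau} for the indices in $C$, with coefficients $c_j\prod_{l\in I_0}A_{jl}$.

Choose $R$ so that, for all $t$, we have $|\hat\tau-1|<\frac12$ at $X=-R$ and $|\hat\tau/\hat\tau_C-1|<\frac12$ at $X=R$. Consider the rectangle $|X|\le R$, $T\le t\le T'$, with $T$ large. As $t$ increases from $T$ to $T'$, the argument of $G$ changes by $O(1)$ on the left side. It changes by $-(T'-T)\sum_{j\in C}\omega_j+O(1)$ on the right side.

On a horizontal side, $\Re G$ solves a linear ordinary differential equation in $X$ whose coefficients are constant and independent of $t$. So $\Re G$ either vanishes identically or has a bounded number of zeros in $[-R,R]$. In both cases $\arg G$ changes by $O(1)$.

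Since $G$ has no zero in the rectangle, the total change around the boundary is zero. Letting $T'\to\infty$ gives the claim.
\end{proof}

Real wave numbers and conjugate pairs contribute nothing to the sum, so the rule concerns only the unpaired wave numbers. For each velocity, a nonsingular solution has either none of these or at least three. In particular, conjugate pairing is necessary whenever no three wave numbers share a velocity.

\subsection{The two-step complexiton}

Let $N=2$ and $p_2=\bar p_1\ne p_1$. Then $A_{12}=-\rho^2$ and $z_2=-r\bar z_1$, where $r=-c_2/\bar c_1$. Thus $\tau=T_\rho(z_1,r)$, where
\[
T_\rho(z,r)=1+z-r\bar z+\rho^2r|z|^2 .
\]
Write $r=e^{2\beta+2i\alpha}$ with $\beta$ real and $|\alpha|\le\pi/2$, and define
\[
D_\rho=\{r:\ |\sinh\beta|<\rho\cos\alpha\}.
\]
These sets are open, invariant under conjugation, and increasing in $\rho$. Their union is $\mathbb C\setminus(-\infty,0]$.

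\begin{lem}\label{two}
The two-step complexiton is nonsingular if and only if $r\in D_\rho$. In that case
\begin{equation}\label{lower}
|T_\rho(z,r)|\ge\big(\cos\alpha-\rho^{-1}|\sinh\beta|\big)\big(1+\rho^2|r||z|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Put $\rho z=e^{\xi-\beta+i(\phi+\alpha)}$. As $(x,t)$ ranges over $\R^2$, so does $(\xi,\phi)$. We have
\[
T_\rho=2e^{\xi+i\alpha}\big[\cosh(\xi+i\alpha)-\rho^{-1}\sinh(\beta-i\phi)\big].
\]
The real part of the bracket is at least $(\cos\alpha-\rho^{-1}|\sinh\beta|)\cosh\xi$, which gives \eqref{lower}.

The term $\rho^{-1}\sinh(\beta-i\phi)$ traces an ellipse, possibly degenerate, with centre $0$ and horizontal semi-axis $\rho^{-1}|\sinh\beta|$. If $r\notin D_\rho$, the point $\cos\alpha$ lies inside or on this ellipse. The unbounded curve $\xi\mapsto\cosh(\xi+i\alpha)$ passes through that point, so it meets the ellipse.
\end{proof}

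The example in \cite{HTL} has $p_1=1+4i$ and $r=1$. For it, $V=-47$, $\omega_1=136$ and $\rho=4$.

\subsection{Complexiton interaction solutions}

From now on $V$ is fixed. Let $S^+$ and $S^-$ be finite sets of positive frequencies. We call $(S^+,S^-)$ \emph{regular} if the wave numbers $P(S^+)\cup\overline{P(S^-)}$ give a uniformly nonsingular solution for some choice of the $c_j$. The unpaired wave numbers come from $S^+\setminus S^-$ and $S^-\setminus S^+$.

Two bound states can be placed side by side.

\begin{lem}\label{glue}
Let $(S_1^+,S_1^-)$ and $(S_2^+,S_2^-)$ be regular, with $S_1^+\cap S_2^+=\emptyset$ and $S_1^-\cap S_2^-=\emptyset$. Then $(S_1^+\cup S_2^+,\,S_1^-\cup S_2^-)$ is regular.
\end{lem}

\begin{proof}
Let $\tau^{(1)}(X,t)$ and $\tau^{(2)}(X,t)$ satisfy \eqref{unif}, with index sets $C_1$ and $C_2$. Keep $c_j$ for $j\in C_1$. For $j\in C_2$, replace $c_j$ by $c_je^{-p_jR}/\prod_{l\in C_1}A_{jl}$. Let $\tau$ be the combined sum. The following estimates are uniform as $R\to\infty$.

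For $X\le R/2$, every $z_j$ with $j\in C_2$ is $o(1)$. Hence $\tau=\tau^{(1)}+o(\|\tau^{(1)}\|)$ and $\|\tau\|=(1+o(1))\|\tau^{(1)}\|$.

For $X\ge R/2$, every $1/z_j$ with $j\in C_1$ is $o(1)$. Hence $\tau_I=o(|\tau_{I\cup C_1}|)$ unless $I\supset C_1$. The terms with $I\supset C_1$ are the terms of $\tau^{(2)}(X-R,t)$ multiplied by the common factor $\tau_{C_1}$.

So \eqref{unif} holds in both regions when $R$ is large.
\end{proof}

Next we split each wave number of a conjugate pair into a cluster. Let $E\subset\R$ have $L$ elements, with nonzero complex weights $\gamma_j$, $j\in E$. Put $\sigma_0=1$ and, for $1\le n\le L$,
\begin{equation}\label{sigma}
\sigma_n(s)=\sum_{\substack{I\subset E\\|I|=n}}\ \prod_{j\in I}\gamma_je^{-ijs}\prod_{\substack{j,l\in I\\j<l}}(j-l)^2,\qquad y_n=\frac{\sigma_n}{\sigma_{n-1}} .
\end{equation}
Define $\tilde\sigma_n$ and $\tilde y_n$ in the same way from a second set $\tilde E$ of $L$ elements with weights $\tilde\gamma_j$. The two sets need not be equal.

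\begin{lem}\label{cluster}
Suppose that all $\sigma_n$ and $\tilde\sigma_n$ are bounded away from zero on $\R$. Suppose also that all ratios $\tilde y_n(s)/y_n(s)$ lie in one compact subset of $D_{\rho_*}$. Let $K$ be a compact set of positive frequencies on which $\rho\ge\rho_*$. Then there is $a_0>0$ such that $(\omega+aE,\ \omega+a\tilde E)$ is regular for all $\omega\in K$ and $0<a<a_0$.
\end{lem}

\begin{proof}
Give $P(\omega+aj)$ the coefficient $\gamma_j$ for $j\in E$. Give $\overline{P(\omega+aj)}$ the coefficient $-\overline{\tilde\gamma_j}$ for $j\in\tilde E$. Put $\rho=\rho(\omega)$, $s=at$ and
\[
Z=e^{P(\omega)X-i\omega t},\qquad \varepsilon=\Big(\frac{aP'(\omega)}{2P(\omega)}\Big)^2,\qquad M_n=a^{n(n-1)}|Z|^n .
\]
All constants below are independent of $X$, $t$, $\omega\in K$ and small $a$. We write $\asymp$ for two-sided bounds with such constants.

First let $a\le|Z|\le a^{1-2L}$. Then $X=O(\ln(1/a))$. The exponentials of the two clusters equal $\gamma_je^{-ijs}Z$ and $-\overline{\tilde\gamma_je^{-ijs}Z}$, up to factors $1+O(a\ln(1/a))$. These factors do not depend on $t$, because all velocities are exactly equal. Up to factors $1+O(a)$, the number $A_{jl}$ equals $(j-l)^2\varepsilon$ within the first cluster, $(j-l)^2\bar\varepsilon$ within the second, and $-\rho^2$ between the clusters.

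Consider the terms of $\tau$ with $n$ indices in the first cluster and $m$ in the second. Each has modulus $\asymp M_nM_m$. Their sum is
\begin{equation}\label{nm}
(-\rho^2)^{nm}\,Y_1\cdots Y_n\,\tilde Y_1\cdots\tilde Y_m+O\big(a\ln(1/a)\,M_nM_m\big),
\end{equation}
where
\[
Y_k=y_k(s)\,\varepsilon^{k-1}Z,\qquad \tilde Y_k=-r_k\overline{Y_k},\qquad r_k=\overline{\tilde y_k(s)/y_k(s)} .
\]

Since $M_k/M_{k-1}=a^{2(k-1)}|Z|$, there is $k\in\{1,\dots,L\}$ with $a\le M_k/M_{k-1}\le1/a$. Put $M=\max(M_{k-1},M_k)$. Then $M_n\le aM$ for $n\ne k-1,k$, and $\|\tau\|\asymp M^2$. Adding the four expressions \eqref{nm} with $n,m\in\{k-1,k\}$, and estimating the others, gives
\[
\tau=(-\rho^2)^{(k-1)^2}\Big(\prod_{l<k}Y_l\tilde Y_l\Big)\,T_\rho\big((-\rho^2)^{k-1}Y_k,\ r_k\big)+O\big(a\ln(1/a)M^2\big).
\]
By \eqref{lower}, the main term has modulus at least a constant times $M_{k-1}^2(1+|Y_k|^2)\asymp M^2$. This proves \eqref{unif} in the stated range of $|Z|$ when $a$ is small.

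At $|Z|=a$, every term of $\tau$ other than $1$ is $O(a)$. The moduli of these terms decrease as $X$ decreases, so \eqref{unif} holds for $|Z|\le a$. At $|Z|=a^{1-2L}$, the ratio of any other term to the term containing all indices is $O(a)$. The moduli of these ratios decrease as $X$ increases, so \eqref{unif} holds for $|Z|\ge a^{1-2L}$.
\end{proof}

\subsection{A six-step complexiton with unpaired parameters}

\begin{thm}\label{six}
Let $q>0$ be rational, and let $K$ be a compact set of positive frequencies on which
\begin{equation}\label{qcond}
\rho>\sqrt2\,\sinh\big(|\ln q|+\tfrac14\ln2\big).
\end{equation}
Then there is $a_0>0$ such that
\[
\big(\{\omega,\ \omega\pm a\},\ \{\omega,\ \omega\pm qa\}\big)
\]
is regular for all $\omega\in K$ and $0<a<a_0$.
\end{thm}

\begin{proof}
Write $q=n_1/n_2$ with positive integers $n_1,n_2$, and put $\phi=\pi/(2n_2)$. Take $E=\{0,\pm1\}$ and $\tilde E=\{0,\pm q\}$, with weights
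\[
\gamma_0=1,\qquad\gamma_{\pm1}=\tfrac i2,\qquad \tilde\gamma_0=q^{-2},\qquad\tilde\gamma_{\pm q}=\tfrac i2q^{-2}e^{\mp i\phi}.
\]
Put $g=1+i\cos s$ and $h=1+i\cos(qs+\phi)$. Then \eqref{sigma} gives
\[
(\sigma_1,\sigma_2,\sigma_3)=(g,\,-\bar g,\,-1),\qquad
(\tilde\sigma_1,\tilde\sigma_2,\tilde\sigma_3)=(q^{-2}h,\,-q^{-2}\bar h,\,-1).
\]
These functions are bounded away from zero. Write $h/g=\mu e^{i\psi}$, where $|\ln\mu|\le\frac12\ln2$ and $|\psi|\le\pi/2$. The three ratios $\tilde y_n/y_n$ are
\[
q^{-2}\mu e^{i\psi},\qquad e^{-2i\psi},\qquad q^2\mu^{-1}e^{i\psi}.
\]
Let $\rho_*=\min_K\rho$. The first and third ratios have $|\alpha|\le\pi/4$ and $|\beta|\le|\ln q|+\frac14\ln2$. By \eqref{qcond}, they lie in a compact subset of $D_{\rho_*}$.

The second ratio has $\beta=0$ and $\alpha=-\psi$. Equality $|\psi|=\pi/2$ would require both $s$ and $qs+\phi$ to lie in $\pi\mathbb Z$. But $s=\pi j$ gives $qs+\phi=\pi(2n_1j+1)/(2n_2)\notin\pi\mathbb Z$. Since $\psi$ is continuous and periodic, $\max|\psi|<\pi/2$. Lemma \ref{cluster} now applies.
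\end{proof}

For a concrete case take $V=-47$, $\omega=136$ and $q=2$. Then $P(\omega')$ is the root of $p^3+47p=i\omega'$ with positive real part, and $P(136)=1+4i$. Condition \eqref{qcond} holds because $\rho=4$. For all small $a>0$, the data
\[
\begin{array}{c|cccc}
p_j&1+4i&P(136\pm a)&1-4i&\overline{P(136\pm2a)}\\ \hline
c_j&1&i/2&-1/4&\mp1/8
\end{array}
\]
give a bounded solution of \eqref{ckdv} through \eqref{tau}. Four of its six wave numbers are unpaired.

\subsection{Complexitons with prescribed unpaired parameters}

\begin{thm}\label{main}
Let $\Sigma$ be a set of $2n$ wave numbers with a common velocity $V$, where $n\geq1$ and $\Sigma\cap\overline\Sigma=\emptyset$. Suppose that $n$ of them lie in the upper half-plane. Suppose also that $|\Im p|>\frac14\Re p$ on $\Sigma$, which is automatic if $V\le0$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma$ is the set of unpaired wave numbers of a nonsingular solution \eqref{tau}.
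\item[(ii)] $\Sigma$ is the set of unpaired wave numbers of a uniformly nonsingular bound state.
\item[(iii)] $\displaystyle\sum_{p\in\Sigma}|p|^2\,\Im p=0$.
\end{enumerate}
\end{thm}

The frequencies in $\Sigma$ need not be close to one another or commensurate, although those in Theorem \ref{six} are restricted in both ways. The next lemma removes the rationality restriction and allows distant frequencies. It combines six-step solutions so that the unwanted wave numbers of one are conjugate to those of another.

\begin{lem}\label{transfer}
For each compact interval $K\subset J$ there is $h_0>0$ with the following property. Let $0<h<h_0$, let $w,\,w+h,\,w',\,w'+h$ be distinct points of $K$, and let $F$ be any finite set containing them. Then there is a finite set $B\subset J\setminus F$ such that
\begin{equation}\label{pair}
\big(B\cup\{w+h,\ w'\},\ \ B\cup\{w,\ w'+h\}\big)
\end{equation}
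is regular.
\end{lem}

\begin{proof}
We have $\sqrt2\sinh(\frac14\ln2)=2^{-1/4}-2^{-3/4}<\frac14$. Fix a rational $\delta\in(0,\frac14)$ so small that the right side of \eqref{qcond} is less than $\frac14$ for the four values of $q$ in the table below. Put $\theta=\delta/(1+\delta)$.

\emph{Step 1: one link.} Consider the following points of the plane.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\text{centre}&\text{plus points}&\text{minus points}&q\\ \hline
(\frac{1+\delta}2,0)&(0,0),\ (1+\delta,0)&(\delta,0),\ (1,0)&\frac{1-\delta}{1+\delta}\\
(\frac\theta2,\frac{1+\theta}2)&(\delta,0),\ (\theta-\delta,1+\theta)&(\theta,\theta),\ (0,1)&\frac1{1+2\delta}\\
(\frac{1+\theta}2,\frac\theta2)&(\theta,\theta),\ (1,0)&(0,\delta),\ (1+\theta,\theta-\delta)&1+2\delta\\
(0,\frac{1+\delta}2)&(0,\delta),\ (0,1)&(0,0),\ (0,1+\delta)&\frac{1+\delta}{1-\delta}
\end{array}
\]}
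In a row with centre $\mathbf c$, the plus points have the form $\mathbf c\pm\mathbf a$ and the minus points are $\mathbf c\pm q\mathbf a$. Map the plane to the frequency axis by the affine function
\[
\ell(\xi,\eta)=\frac{w+w'}2+\frac{\eta-\xi}{2(1+\delta)}(w'-w)+\Big[1+\frac{(1+\delta)(\xi+\eta-1-\delta)}{2\delta^2}\Big]h .
\]
Four of the plus and minus points occur only once in the table. Their images are
\begin{align*}
\ell(1+\delta,0)&=w+h,&\ell(\theta-\delta,1+\theta)&=w',\\
\ell(1+\theta,\theta-\delta)&=w,&\ell(0,1+\delta)&=w'+h .
\end{align*}
Each of the other six occurs once as a plus point and once as a minus point.

Call these six points and the four centres \emph{inner points}. They are distinct and satisfy $|\eta-\xi|\le1$. Their images therefore have the form
\begin{equation}\label{inner}
(1-\mu)w+\mu w'+\mu'h,\qquad 0<\mu<1,
\end{equation}
with ten distinct pairs $(\mu,\mu')$ that depend only on $\delta$.

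Let $K'\subset J$ be a compact neighbourhood of $K$. Apply Theorem \ref{six} on $K'$ to the four values of $q$, and let $a_0$ be the least of the resulting constants. If $h<h_0$ and $|w'-w|<h_0$, all fourteen images lie within $O(h_0)$ of $w$. Choose $h_0$ so that they lie in $K'$ and within $a_0$ of each other.

If the fourteen images are distinct, each row gives a regular pair by Theorem \ref{six}. Lemma \ref{glue} then shows that \eqref{pair} is regular, with $B$ the image of the inner points. We call this configuration the \emph{link} from $w$ to $w'$.

\emph{Step 2: a chain of links.} For general $w,w'$, choose points $w=w_0,w_1,\dots,w_k=w'$ in $K$ with $k\ge3$ and $|w_j-w_{j-1}|<h_0$. Let $(w_1,\dots,w_{k-1})$ vary in a small open set, and form the link from $w_{j-1}$ to $w_j$ for each $j$.

Regard the inner frequencies of all links, and the frequencies $w_j,\ w_j+h$ for $0<j<k$, as affine functions of $(w_1,\dots,w_{k-1})$. By \eqref{inner}, none is constant. No two are identical, for the following reasons.
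\begin{itemize}
\item Inner frequencies of different links depend on different sets of variables.
\item Inner frequencies of one link have different $\mu$, or differ by a nonzero multiple of $h$.
\item The functions $w_j$ and $w_j+h$ have a coefficient equal to $1$, which no inner frequency has.
\end{itemize}
Off finitely many hyperplanes, these frequencies are therefore distinct and avoid $F$.

For $0<j<k$, each of $w_j$ and $w_j+h$ is a plus point of one link and a minus point of the adjacent link. Lemma \ref{glue} joins the links into a regular pair of the form \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (i). By Theorem \ref{sumrule} and \eqref{curve}, (i) implies (iii).

Assume (iii). Write $\Sigma=\{P(\omega_j^+),\ \overline{P(\omega_j^-)}:1\le j\le n\}$. The $2n$ frequencies $\omega_j^\pm$ are distinct and lie in a compact interval $K\subset J$. The differences $d_j=\omega_j^+-\omega_j^-$ are nonzero, and their sum is zero by (iii). Put $d=\sum_{d_j>0}d_j$, and take $h_0$ from Lemma \ref{transfer}.

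We move $n$ markers along $K$, the $j$th from $\omega_j^-$ to $\omega_j^+$, in $k\ge2$ rounds. In round $m$ we go through the pairs $(j,l)$ with $d_j>0>d_l$ in a fixed order. For each pair we move marker $j$ to the right and marker $l$ to the left by the same amount $h_{jlm}$. We require
\[
0<h_{jlm}<h_0,\qquad \sum_{m=1}^kh_{jlm}=\frac{|d_jd_l|}{d}.
\]
For large $k$ these conditions define a nonempty open subset of an affine space. Each marker moves monotonically and ends at its target.

We claim that all visited positions are distinct for generic $h_{jlm}$. Fix a marker $j$ with $d_j>0$. For every $l$, increase $h_{jl1}$ and decrease $h_{jlk}$ by the same small amount. This moves every intermediate position of marker $j$ strictly to the right. It moves no position of another marker to the right. Hence the difference between an intermediate position of marker $j$ and any position of another marker is a nonconstant affine function. The symmetric argument applies when $d_j<0$. The initial and final positions are distinct by hypothesis, and the claim follows.

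Each step takes one marker from some $w$ to $w+h$ and another from some $w'+h$ to $w'$. Apply Lemma \ref{transfer} to the steps in turn. Each time, let $F$ contain all visited positions and all sets $B$ chosen earlier. In \eqref{pair}, the two arrival points belong to the first set and the two departure points to the second. Each intermediate position is an arrival point once and a departure point once. Lemma \ref{glue} therefore gives a regular pair
\[
\big(B_*\cup\{\omega_1^+,\dots,\omega_n^+\},\ \ B_*\cup\{\omega_1^-,\dots,\omega_n^-\}\big),
\]
where $B_*$ contains none of the $\omega_j^\pm$. Its set of unpaired wave numbers is $\Sigma$, which proves (ii).
\end{proof}

\subsection{Complexitons with only one conjugate pair}

The proof of Theorem \ref{main} adds many conjugate pairs. For suitable spectra a single pair is enough, however many wave numbers are unpaired.

\begin{thm}\label{onepair}
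Let $V<0$ and $m\ge1$. Let $E$ and $\tilde E$ be sets of $2m+1$ integers, each symmetric about $0$. If $\rho(\omega)$ is large enough, then $(\omega+aE,\ \omega+a\tilde E)$ is regular for all small $a>0$.

In particular, $E\cap\tilde E=\{0\}$ gives a bounded solution with $4m+2$ non-real wave numbers, of which $4m$ are unpaired.
\end{thm}

\begin{proof}
Take $\gamma_0=i$, and $\gamma_{-j}=\bar\gamma_j\ne0$ for $j\ne0$. Then $\sigma_1=i+f$, where $f$ is a real trigonometric polynomial with $2m$ nonzero frequencies. For $1\le n\le2m+1$, let $H_n=(\sigma_1^{(j+l)})_{j,l=0}^{n-1}$, where superscripts denote derivatives. The Cauchy--Binet formula gives
\[
\det H_n=(-1)^{n(n-1)/2}\sigma_n .
\]
The matrix $H_n$ is symmetric, and it is real except for the term $i$ in its first entry. Hence
\begin{equation}\label{diss}
\Im(\zeta^*H_n\zeta)=|\zeta_0|^2\qquad\text{for }\zeta=(\zeta_0,\dots,\zeta_{n-1})^T\in\mathbb C^n .
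\end{equation}

We first show that, for almost every $f$, all $H_n(s)$ are invertible for all real $s$. This is clear for $n=1$. If $n\ge2$ and $H_n(s)$ is singular, then by \eqref{diss} it has a real null vector $\zeta\neq0$ with $\zeta_0=0$. The function $\sum_{l\ge1}\zeta_lf^{(l)}$ then vanishes to order at least $n$ at $s$. It is not identically zero, because the polynomial with coefficients $\zeta_l$ has at most $n-2<2m$ nonzero roots.

By the Vandermonde determinant, this function contains more than $n$ exponentials, and the $n$ vanishing conditions are independent linear conditions on $f$. The pair $([\zeta],s)$ has $n-1$ real parameters. So the exceptional $f$ lie in a smooth $(n-1)$-parameter family of subspaces of codimension $n$, which is a set of measure zero. Fix $f$ outside these sets.

Let $\zeta$ be the last column of $H_n^{-1}$. Its last entry is $(-1)^{n-1}/y_n$, and by \eqref{diss} this entry has imaginary part $-|\zeta_0|^2$. Thus $(-1)^{n-1}y_n$ lies in the closed upper half-plane, and it is real only where $\zeta_0=0$. By Cramer's rule,
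\[
\zeta_0=\pm\, W(f',\dots,f^{(n-1)})/\det H_n,
\]
where the empty Wronskian is $1$. The functions $f',\dots,f^{(n-1)}$ are linearly independent, since $n-1\le2m$. So $y_n$ is real at only finitely many points of each period.

Choose the weights on $\tilde E$ in the same way. Then translate $s$ in the second family, which only changes its weights, so that $y_n$ and $\tilde y_n$ are never real at the same point for any $n$. It follows that $\tilde y_n/y_n\notin(-\infty,0]$. By periodicity, these ratios lie in a compact subset of some $D_{\rho_*}$. Lemma \ref{cluster} applies whenever $\rho(\omega)\ge\rho_*$, and such $\omega$ exist because $V<0$.
\end{proof}

\subsection{Behaviour under the fifth-order flow}

Replacing $\eta_j$ by $p_jx-p_j^5t$ in \eqref{tau} gives the solution of the fifth-order equation of the KdV hierarchy with the same initial value $U(\cdot,0)$. This flow commutes with \eqref{kdv}, but it does not keep our solutions nonsingular.

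\begin{cor}
If a nonsingular bound state has an unpaired wave number, then its fifth-order evolution has real poles at arbitrarily large times.
\end{cor}

\begin{proof}
The proof of Theorem \ref{sumrule} applies to this flow, with velocity $V'$ and frequency $\omega'$ defined by $p^5=V'p+i\omega'$. By \eqref{curve},
\[
V'=\kappa^4-10\kappa^2\nu^2+5\nu^4=V^2-4\nu^2(V+4\nu^2).
\]
For fixed $V$ this decreases strictly with $|\nu|$. An unpaired $p$ therefore shares its value of $V'$ with no other wave number of the bound state.

If there were no poles at large times, the sum rule would give $\omega'=0$. Then $p^4$ would be real, so $|\nu|=\kappa$. Together with $V$, this determines $p$ up to conjugation. There would thus be at most one unpaired wave number, whereas Theorem \ref{sumrule} requires at least three.
\end{proof}

\section{Summary and discussion}

Conjugate pairing of the spectral parameters is not necessary for a complexiton of \eqref{ckdv} to be nonsingular. The frequency sum rule of Theorem \ref{sumrule} is necessary. Under the hypotheses of Theorem \ref{main}, it is also sufficient for a set of wave numbers to be the unpaired part of a bounded solution.

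The solutions with unpaired wave numbers cannot be reached by the constructions of \cite{SYZ,CenF,CorF}. The $L^2$ eigenvalues of $-\partial_x^2+U$ are the numbers $-p_j^2/4$, and either construction makes this set invariant under conjugation. This is immediate for a $\mathcal{PT}$-symmetric potential. For a Miura potential $U=-f^2+if_x$ with $f$ real, the operator factors as $(\partial_x+if)(-\partial_x+if)$, and exchanging the factors gives its complex conjugate.

The new solutions persist under small changes of all the coefficients $c_j$. They can also interact with any finite number of small positons. Indeed, formula \eqref{tau} remains valid when imaginary wave numbers with distinct nonzero squares are added. For these $|z_j|=|c_j|$, so sufficiently small $c_j$ preserve \eqref{unif}.

Several questions remain open. We do not know whether Theorem \ref{main} needs equal numbers of wave numbers in the two half-planes, or whether it needs the sector condition when $V>0$. We have not proved a converse to the sum rule for several velocities. The least number of Darboux steps that allows an unpaired wave number in \eqref{tau} lies between three and six. Finally, we do not know whether the one remaining conjugate pair in Theorem \ref{onepair} can be removed.

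\end{document}
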